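# A short local proof of multiplicity one for pairs of Prasad–Takloo-Bighash type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be the unit group of a central simple algebra over a local field of characteristic not 2, and let $H$ be the centralizer of a quadratic subfield. Broussous and Matringe proved that an irreducible representation of $G$ has at most one $H$-invariant linear form up to scalars, and is self-dual if it has a nonzero one. We give a short, purely local proof for all such fields and algebras. It uses no earlier result about these pairs.

## 1. Introduction

Let $F$ be a local field of characteristic not 2, let $E/F$ be a quadratic field extension, and let $A$ be a central simple $F$-algebra containing $E$. Put $G=A^\times$ and let $H$ be the centralizer of $E$ in $G$. Representations are smooth and complex. If $F=\mathbb R$, they are Casselman–Wallach representations and linear forms are continuous. A representation $\pi$ is *distinguished* if $\operatorname{Hom}_H(\pi,\mathbb C)\ne0$.

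**Theorem** (Broussous–Matringe [BM]).

(a) *$Hg^{-1}H=HgH$ for every $g\in G$.*

(b) *If $\pi$ is irreducible and distinguished, then $\dim\operatorname{Hom}_H(\pi,\mathbb C)=1$ and $\pi\cong\pi^\vee$.*

### Previous proofs

Following Jacquet and Rallis [JR], Guo [Guo] proved the theorem for $F$ non-archimedean of characteristic 0 and $A$ of index at most 2. Lu [Lu] gave another proof of multiplicity one, which allows twisting by a character, again in characteristic 0 and index at most 2. Both use an anti-involution of $A$ to pass from $\pi$ to $\pi^\vee$. In larger index there is no such anti-involution.

To my knowledge, the only proof covering every $A$ is that of [BM], and it is global. In positive characteristic it is supplemented by an argument of Chommaux and Matringe [CM]; see [Se, §1.2].

### What is new

The contribution of this paper is the proof. Each of the four main steps of [BM] is replaced by an elementary argument.

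| Step | In [BM] | Here |
|---|---|---|
| Double cosets | Guo's orbit analysis, its extension to positive characteristic, and Galois descent | One lemma of linear algebra (Lemma 1) |
| Self-duality of discrete series | Globalization, strong multiplicity one for inner forms, [JR], [Guo], and the classification by segments | Complex conjugation, which treats all unitary representations (Corollary 4) |
| Passage to all irreducible representations | Jacquet modules of segments, [Ch], [Of], and the combinatorics of [Gur] | One sum-of-squares inequality (§4) |
| $F=\mathbb R$ | Harish-Chandra descent and the nilpotent-orbit criteria of [AG] | Lemma 1 and the Casimir operator (§5) |

For non-archimedean $F$, the inputs beyond basic Mackey theory are Bernstein–Zelevinsky localization, the Langlands classification and Casselman's temperedness criterion. For $F=\mathbb R$, they are basic facts on Casselman–Wallach representations and their characters. Each input is stated where it is used.

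Several ideas are borrowed.

- The anticommuting operators $x\pm y$ in Lemma 1 come from the classical theory of two projections. A Jordan form for semilinear maps also appears in [Guo].
- Proposition 3 is the argument of Gelfand–Kazhdan and of [JR, p. 67].
- For $\mathrm{GL}_n(D)\times \mathrm{GL}_n(D)\subset \mathrm{GL}_{2n}(D)$, unitary representations were likewise treated first [Zh], and the others afterwards [ALMSY, Appendix A].
- The use of standard modules follows [Gur] and [BM]. Steps 1–3 of §4 are direct versions of computations in [Ch], [Of] and [BM].
- Using the Casimir operator to exclude singular supports goes back to Shalika; see [JSZ].

### Notation

Write $A=\operatorname{End}_D(V)$, where $D$ is a central division $F$-algebra. Subspaces of $V$, and maps between them, are $D$-linear. Write $E=F(x_0)$ with $x_0^2=\kappa\in F^\times$, and put
$$X=\{x\in A: x^2=\kappa\}.$$
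Each $x\in X$ makes $V$ a module over the simple algebra $E\otimes_F D^{\mathrm{op}}$. Such modules are semisimple and are classified by their dimension. This gives two facts.

**(S1)** If $W'\subset W$ are $x$-stable subspaces, then $W'$ has an $x$-stable complement in $W$.

**(S2)** Any two square roots of $\kappa$ in $\operatorname{End}_D(W)$ are conjugate.

By (S2), $X=G/H$. Applying (S2) to $x$ and $-x$ shows that every $x$-stable subspace has an automorphism anticommuting with $x$.

## 2. Exchanging two square roots

**Lemma 1.** *For any $x,y\in X$ there is $s\in G$ with $sxs^{-1}=y$ and $sys^{-1}=x$.*

*Proof.* Put $u=x+y$ and $v=x-y$. Then
$$uv=-vu,\qquad u^2+v^2=4\kappa .$$
We need an invertible $s$ that commutes with $u$ and anticommutes with $v$. Take the Fitting decomposition $V=V'\oplus V''$, with $u$ nilpotent on $V'$ and invertible on $V''$. Both summands are $v$-stable. On $V''$ take $s=u$.

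On $V'$, define $b=(1-u^2/4\kappa)^{-1/2}$ by the binomial series. The sum is finite, and the binomial coefficients lie in $\mathbb Z[1/2]$. As a polynomial in $u^2$, the operator $b$ commutes with $u$ and $v$. Hence $\varepsilon=bv/2$ satisfies
$$\varepsilon^2=\kappa,\qquad \varepsilon u=-u\varepsilon .$$
By (S1), for each $k\ge1$ we can choose an $\varepsilon$-stable complement $W_k$ of $\ker u^{k-1}+u(\ker u^{k+1})$ in $\ker u^k$. The usual construction of the Jordan form gives
$$V'=\bigoplus_k B_k,\qquad B_k=W_k\oplus uW_k\oplus\dots\oplus u^{k-1}W_k,$$
with $u^{k-1}$ injective on $W_k$. By (S2), choose an automorphism $s_k$ of $W_k$ anticommuting with $\varepsilon$. Put
$$s(u^iw)=u^is_kw\qquad(w\in W_k,\ 0\le i<k).$$
Then $s$ commutes with $u$ and anticommutes with $\varepsilon$. So it anticommutes with $v=2b^{-1}\varepsilon$. ∎

*Proof of Theorem (a).* Apply Lemma 1 to $x_0$ and $gx_0g^{-1}$. The elements $h_1=g^{-1}s$ and $h_2=sg$ commute with $x_0$, so they lie in $H$, and
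$$g^{-1}=h_2^{-1}\,g\,h_1. \tag{1}$$
∎

## 3. The Gelfand–Kazhdan argument

**Proposition 2.** *Let $T$ be a bi-$H$-invariant distribution on $G$. If $F=\mathbb R$, assume also that $T$ is an eigendistribution of the Casimir operator. Then $T$ is invariant under $g\mapsto g^{-1}$.*

*Proof.* The real case is proved in §5. For non-archimedean $F$ we use localization [BZ, Theorems 6.13 and 6.15]: for the action on $F$-points of an algebraic group acting on a variety, an involutive homeomorphism that normalizes the action and preserves every orbit fixes every invariant distribution. By part (a), this applies to inversion and the action of $H\times H$ on $G$. ∎

**Proposition 3.** *Theorem (b) holds for $\pi$ if $\pi^\vee$ is also distinguished.*

*Proof.* Let $\ell$ and $\ell'$ be nonzero $H$-invariant forms on $\pi$ and $\pi^\vee$. Let $\mathcal S=C_c^\infty(G)$, or the Schwartz algebra of $G$ if $F=\mathbb R$. For $f\in\mathcal S$ put
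$$f\ell=\int_G f(g)\,\ell\circ\pi(g^{-1})\,dg\ \in\pi^\vee,$$
and define $f\ell'\in\pi$ in the same way. The maps $f\mapsto f\ell$ and $f\mapsto f\ell'$ are nonzero and equivariant for left translation. By irreducibility they are onto. (Over $\mathbb R$ we use the standard facts that these maps are well defined and continuous, and that irreducible representations are algebraically simple $\mathcal S$-modules [Wa, §11.8], [SZ].)

The distribution $T(f)=\ell(f\ell')$ is bi-$H$-invariant. Over $\mathbb R$ it is a Casimir eigendistribution, because $\pi$ has an infinitesimal character. With $\check f(g)=f(g^{-1})$ we have $T(\check f_1*f_2)=\langle f_1\ell,f_2\ell'\rangle$. Inversion takes $\check f_1*f_2$ to $\check f_2*f_1$, so Proposition 2 gives
$$\langle f_1\ell,f_2\ell'\rangle=\langle f_2\ell,f_1\ell'\rangle\qquad(f_1,f_2\in\mathcal S).$$
Hence $f\ell=0$ if and only if $f\ell'=0$. So $J_\ell:f\ell'\mapsto f\ell$ is a well-defined isomorphism $\pi\to\pi^\vee$. Over $\mathbb R$ it is continuous by the open mapping theorem.

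For fixed $\ell'$, the map $\ell\mapsto J_\ell$ embeds $\operatorname{Hom}_H(\pi,\mathbb C)$ linearly in $\operatorname{Hom}_G(\pi,\pi^\vee)$. The latter space is one-dimensional by Schur's lemma. ∎

**Corollary 4.** *Theorem (b) holds for unitary $\pi$.*

*Proof.* The contragredient of $\pi$ is its complex conjugate, and the complex conjugate of an $H$-invariant form is $H$-invariant. ∎

## 4. Proof of Theorem (b) for non-archimedean $F$

Let $\varpi$ be a uniformizer of $F$. If $R$ is the unit group of a subalgebra $\mathfrak r\subset A$, its modulus character is
$$\delta_R(p)=\bigl|\det\nolimits_F(\operatorname{Ad}(p)|_{\mathfrak r})\bigr|.$$
On any group $\mathrm{GL}_D(W)$ put $\nu=|\det_F|$, the determinant being taken on the $F$-vector space $W$. This is the absolute value of the reduced norm raised to the index of $D$.

We use two general facts; see [Re, Chapter VII], [Ko] and [Wal, Proposition III.2.2].

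**(L) Langlands classification.** Every irreducible $\pi$ is the unique irreducible quotient $L(\tau_1\nu^{e_1},\dots,\tau_r\nu^{e_r})$ of a representation
$$I=\operatorname{Ind}_P^G(\sigma\delta_P^{1/2}),\qquad \sigma=\tau_1\nu^{e_1}\otimes\dots\otimes\tau_r\nu^{e_r}.$$
Here induction is unnormalized, $P$ is the stabilizer of a flag $0=V^0\subsetneq\dots\subsetneq V^r=V$, and $e_1>\dots>e_r$ are real. Each $\tau_i$ is an irreducible tempered, hence unitary, representation of $\mathrm{GL}_D(V^i/V^{i-1})$. Moreover
$$\pi^\vee\cong L(\tau_r^\vee\nu^{-e_r},\dots,\tau_1^\vee\nu^{-e_1}).$$

**(C) Casselman's criterion.** Let $\tau$ be an irreducible tempered representation of a reductive group, and let $Q$ be a parabolic subgroup with unipotent radical $U$. Let $a$ lie in the split centre of a Levi factor of $Q$, with all eigenvalues on $\operatorname{Lie}U$ of absolute value at most 1. Then every eigenvalue of $a$ on the $U$-coinvariants of $\tau$ has absolute value at most $\delta_Q(a)^{1/2}$. The coinvariants have finite length, so the same bound holds for eigenvalues on $U$-invariant linear forms.

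Let $\pi$ be distinguished, and write it as in (L). Then $I$ is distinguished. Put $\tau=\tau_1\otimes\dots\otimes\tau_r$.

**Step 1: the orbits.** For every $x\in X$ there is a decomposition
$$V=\bigoplus_{i,j=1}^rV_{ij},\qquad xV_{ij}=V_{ji},\qquad V^i=V^{i-1}\oplus V_i,\quad\text{where } V_i=\bigoplus_jV_{ij}. \tag{2}$$

To see this, put $V^{ij}=V^i\cap xV^j$, so that $xV^{ij}=V^{ji}$. We choose a complement $V_{ij}$ of $V^{i-1,j}+V^{i,j-1}$ in $V^{ij}$. For $i<j$ choose it arbitrarily and put $V_{ji}=xV_{ij}$. For $i=j$ choose it $x$-stable, using (S1). For fixed $i$, the images of the $V^{ij}$ filter $V^i/V^{i-1}$, and $V_{ij}$ maps isomorphically onto the $j$-th graded piece. This proves (2).

Put $n_{ij}=\dim_FV_{ij}$, so that $n_{ij}=n_{ji}$. If $x$ and $x'$ give the same numbers $n_{ij}$, we can choose isomorphisms between their summands that intertwine $x$ and $x'$, using (S2) when $i=j$. Then $x$ and $x'$ are conjugate under $P$. So $P\backslash G/H$ is finite.

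By Mackey theory, $I|_H$ has a finite filtration whose quotients are compactly induced from the stabilizers of the $H$-orbits on $P\backslash G$. One of these quotients is distinguished. Frobenius reciprocity [BZ, Proposition 2.29] then gives $x\in X$ and a linear form $\lambda\neq0$ on $\sigma$ such that
$$\lambda\circ\sigma(p)=\delta_{P_x}(p)\,\delta_P(p)^{-1/2}\,\lambda\qquad(p\in P_x), \tag{3}$$
where $P_x$ is the centralizer of $x$ in $P$.

Fix this $x$ and a decomposition (2). Identify the Levi quotient of $P$ with $M=\prod_i\mathrm{GL}_D(V_i)$. Let $Q$ be the parabolic subgroup of $M$ with Levi factor $\prod_{i,j}\mathrm{GL}_D(V_{ij})$ and unipotent radical
$$U=1+\mathfrak u,\qquad \mathfrak u=\bigoplus_i\bigoplus_{j<l}\operatorname{Hom}(V_{il},V_{ij}).$$

**Step 2: $\lambda$ is $U$-invariant.** Let $z\in\mathfrak u$. Then $xzx^{-1}$ maps $V_{li}$ into $\bigoplus_{j<l}V_{ji}$, so it maps $V^l$ into $V^{l-1}$. Therefore $p=1+z+xzx^{-1}$ is a unipotent element of $P_x$ whose image in $M$ is $1+z$. Modulus characters are trivial on unipotent elements, so (3) gives $\lambda\circ\sigma(1+z)=\lambda$.

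**Step 3: the modulus characters.** Let $a$ act on each $V_{ij}$ by a scalar $a_{ij}\in F^\times$, with $a_{ij}=a_{ji}$. Then $a\in P_x$. We claim that
$$\delta_{P_x}(a)^2=\delta_P(a)\,\delta_Q(a). \tag{4}$$

For an $\operatorname{Ad}(a)$-stable $F$-subspace $\mathfrak b\subset A$, write $d(\mathfrak b)=|\det_F(\operatorname{Ad}(a)|_{\mathfrak b})|$. The Lie algebra $\mathfrak p$ of $P$ is the sum of the blocks $\operatorname{Hom}(V_{kl},V_{ij})$ with $i\le k$. On such a block $\operatorname{Ad}(a)$ acts by $a_{ij}/a_{kl}$. Sort the blocks into three groups.

- *The blocks with $i\le k$ and $j\le l$.* Their sum is $\mathfrak p\cap x\mathfrak px^{-1}$. The involution $\operatorname{Ad}(x)$ acts on this space, with $+1$-eigenspace $\operatorname{Lie}P_x$. Define $t\in G$ to be $1$ on $V_{ij}$ for $i<j$, to be $-1$ on $V_{ij}$ for $i>j$, and to be an automorphism anticommuting with $x$ on each $V_{ii}$. Then $tx=-xt$ and $ta=at$. So left multiplication by $t$ exchanges the two eigenspaces and commutes with $\operatorname{Ad}(a)$. Hence $d=\delta_{P_x}(a)^2$ for this group.

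- *The blocks with $i=k$ and $j>l$.* Their sum is opposite to $\mathfrak u$, so $d=\delta_Q(a)^{-1}$.

- *The blocks with $i<k$ and $j>l$.* They are permuted by $\operatorname{Hom}(V_{kl},V_{ij})\leftrightarrow\operatorname{Hom}(V_{ji},V_{lk})$. This preserves dimensions and inverts eigenvalues, so $d=1$.

The product of the three values is $d(\mathfrak p)=\delta_P(a)$. This proves (4).

**Step 4: the inequality.** Take integers $c_1\ge\dots\ge c_r$ and put $a_{ij}=\varpi^{c_i+c_j}$. The eigenvalues of $a$ on $\mathfrak u$ are of the form $\varpi^{c_j-c_l}$ with $j<l$, so they have absolute value at most 1. Also $\sigma(a)=|\varpi|^N\tau(a)$, where
$$N=\sum_{i,j}n_{ij}\,e_i\,(c_i+c_j).$$
By (3) and (4),
$$\lambda\circ\tau(a)=|\varpi|^{-N}\delta_Q(a)^{1/2}\lambda .$$
Since $\lambda$ is $U$-invariant, (C) gives $N\le0$.

By homogeneity and continuity, $N\le0$ holds for all real $c_1\ge\dots\ge c_r$. Take $c_i=e_i$. As $n_{ij}=n_{ji}$, we get
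$$\sum_{i,j}n_{ij}(e_i+e_j)^2=2\sum_{i,j}n_{ij}\,e_i\,(e_i+e_j)\le0 .$$
Therefore $V_{ij}=0$ unless $e_j=-e_i$.

**Step 5: conclusion.** Each $V_i$ is nonzero, so the set $\{e_1,\dots,e_r\}$ is stable under negation. Put $i^*=r+1-i$. Since the $e_i$ are strictly decreasing,
$$e_{i^*}=-e_i,\qquad V_i=V_{ii^*},\qquad xV_i=V_{i^*}.$$
Thus $xPx^{-1}$ is the parabolic subgroup opposite to $P$, and
$$P_x=\{(m_i)\in M:\ m_{i^*}=xm_ix^{-1}\text{ for all } i\}.$$
This group is reductive, so $\delta_{P_x}=1$. For $p\in P_x$ we have $\delta_P(p)=\delta_{xPx^{-1}}(p)=\delta_P(p)^{-1}$, so $\delta_P(p)=1$. The characters $\nu^{e_i}$ cancel on $P_x$. Hence (3) says that $\lambda$ is a $P_x$-invariant form on $\tau_1\otimes\dots\otimes\tau_r$.

Choose a pure tensor on which $\lambda$ is nonzero, and vary only its factors in positions $i$ and $i^*$.

- If $i\ne i^*$, we get a nonzero invariant pairing between $\tau_i$ and $\tau_{i^*}$, where $V_i$ and $V_{i^*}$ are identified by the $D$-linear map $x$. So $\tau_{i^*}\cong\tau_i^\vee$.
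- If $i=i^*$, then $\tau_i$ is distinguished by the centralizer of $x$ in $\mathrm{GL}_D(V_i)$. It is unitary, so $\tau_i\cong\tau_i^\vee$ by Corollary 4, applied to $\operatorname{End}_D(V_i)$.

By (L), $\pi^\vee\cong\pi$. In particular $\pi^\vee$ is distinguished, and Proposition 3 gives multiplicity one. ∎

## 5. The real case

Now $F=\mathbb R$, and we take $\kappa=-1$. By (S2), a $D$-space with a square root of $-1$ is isomorphic to $(\mathbb C^n,i)$ if $D=\mathbb R$, and to $(\mathbb H^n,i)$ if $D=\mathbb H$. So in Lemma 1 we can take $s_k$ to be complex conjugation or left multiplication by $j$, respectively. Then $s_k^2=\pm1$.

Let $\operatorname{tr}$ be the trace on the real vector space $V$. The form $\operatorname{tr}(zz')$ on $A$ defines a bi-invariant pseudo-Riemannian metric $\langle\,,\rangle$ on $G$. The Casimir operator $\Box$ is its Laplacian. Inversion is an isometry, so it commutes with $\Box$. We view distributions as generalized functions by means of Haar measure.

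### Proof of Proposition 2 over $\mathbb R$

Put $S(g)=T(g)-T(g^{-1})$. This is an eigendistribution of $\Box$. We show that its support $Z$ is empty. Write $u(g)=x_0+gx_0g^{-1}$.

**Step 1: $u(g)$ is singular for every $g\in Z$.** Let $\Omega$ be the open set where $u(g)$ is invertible. It is stable under $H\times H$ and under inversion. On $\Omega$ we can take $s=u(g)$ in Lemma 1, so the elements $h_1,h_2$ in (1) are smooth functions of $g$.

Bi-invariance is the identity $T(hgh')=T(g)$ of generalized functions on $H\times\Omega\times H$. Pull it back by the diffeomorphism
$$(h,g,h')\mapsto\bigl(h\,h_2(g)^{-1},\ g,\ h_1(g)\,h'\bigr).$$
This gives $T(hg^{-1}h')=T(g)$. The left side equals $T(g^{-1})$, so $S=0$ on $\Omega$.

**Step 2: if $g_0\in Z$ and a smooth real function $\varphi$ vanishes on $Z$ near $g_0$, then $\langle d\varphi,d\varphi\rangle=0$ at $g_0$.** Suppose not. On a small neighbourhood of $g_0$, the function $\langle d\varphi,d\varphi\rangle$ has no zero, and $\varphi$ is part of a coordinate system. There $S$ is nonzero and supported on $\varphi=0$. So
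$$S=\sum_{n=0}^mS_n\otimes\delta^{(n)}(\varphi),\qquad S_m\ne0,$$
where $\delta$ is the Dirac distribution and the $S_n$ are distributions in the other coordinates. The top term of $\Box S$ is $\langle d\varphi,d\varphi\rangle S_m\otimes\delta^{(m+2)}(\varphi)\neq0$. So $\Box S$ is not a multiple of $S$, a contradiction.

**Step 3: a function violating Step 2.** Suppose $Z\neq\emptyset$. Choose $g_0\in Z$ maximizing $\sum_{k=1}^{\dim_D V}\operatorname{rank}u(g)^k$ over $Z$. Rank is lower semicontinuous, so each of these ranks is constant on $Z$ near $g_0$.

Use the notation of the proof of Lemma 1 for $x=x_0$ and $y=g_0x_0g_0^{-1}$, so that $u=u(g_0)$. By Step 1, $V'\neq0$. Let $k$ be the largest integer with $W_k\neq0$. Relative to the fixed decomposition $V=V'\oplus V''$, write
$$u(g)^k=\begin{pmatrix}\alpha&\beta\\ \gamma&\rho\end{pmatrix}.$$
At $g_0$ the blocks $\alpha,\beta,\gamma$ vanish and $\rho$ is invertible. Near $g_0$,
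$$\operatorname{rank}u(g)^k=\dim_D V''+\operatorname{rank}(\alpha-\beta\rho^{-1}\gamma).$$
So $\alpha-\beta\rho^{-1}\gamma$ vanishes on $Z$ near $g_0$. Its differential at $g_0$ is $d\alpha$.

Define $\eta\in A$ by $\eta(u^{k-1}w)=s_kw$ for $w\in W_k$, and by $\eta=0$ on $V''$ and on all the other summands $u^iW_l$. Put
$$\varphi=\operatorname{tr}\bigl(\eta\,(\alpha-\beta\rho^{-1}\gamma)\bigr),\qquad \xi=\sum_{i=0}^{k-1}u^{k-1-i}\,\eta\,u^i .$$
Then $\varphi$ vanishes on $Z$ near $g_0$. For $w\in W_k$ we have $\xi(u^jw)=u^js_kw$. Thus $\xi$ equals $s$ on $B_k$, and it is zero on $V''$ and on the other $B_l$. All these spaces are stable under $u$ and $v$. Hence $\xi$ commutes with $u$ and anticommutes with $v$, and $\xi^2$ is $\pm$ the projection onto $B_k$. Since $y=(u-v)/2$, we have $[y,\xi]=-v\xi$.

For $z\in A$, the derivative of $u(e^{tz}g_0)$ at $t=0$ is $[z,y]$. So at $g_0$,
$$d\varphi(z)=\operatorname{tr}\Bigl(\eta\sum_{i=0}^{k-1}u^i\,[z,y]\,u^{k-1-i}\Bigr)=\operatorname{tr}(\xi[z,y])=\operatorname{tr}([y,\xi]z)=-\operatorname{tr}(v\xi z).$$
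Finally, $v^2=-4-u^2$ and $u$ is nilpotent on $B_k$, so
$$\langle d\varphi,d\varphi\rangle=\operatorname{tr}\bigl((v\xi)^2\bigr)=\operatorname{tr}\bigl((4+u^2)\xi^2\bigr)=\pm4\dim_{\mathbb R}B_k\neq0 .$$
This contradicts Step 2. ∎

### Proof of Theorem (b) over $\mathbb R$

Identify $(V,x_0)$ with $(\mathbb C^n,i)$ or $(\mathbb H^n,i)$. Let $g^*$ be the adjoint of $g$ for the standard Euclidean inner product. The automorphism $\vartheta(g)=(g^*)^{-1}$ fixes $x_0$, so it preserves $H$.

Every real or quaternionic matrix $g$ is conjugate to $g^*$. By Harish-Chandra's theorems, the character of an irreducible representation is a locally integrable class function that determines the representation. Hence $\pi^\vee\cong\pi\circ\vartheta$; see also [AG, Theorem 8.2.1]. So $\pi^\vee$ is distinguished whenever $\pi$ is, and Proposition 3 applies. ∎
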